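\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\UU}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\NM}{\mathrm{NM}}
\newcommand{\nm}{\mathrm{nm}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Graphs and hyperbolic components of Newton maps]{Short proofs of the graph perturbation and boundedness theorems for Newton maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
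Gao and Nie proved that finite graphs of internal rays persist when Newton maps degenerate, and used this to find all bounded hyperbolic components of quartic Newton maps. We give shorter proofs of both theorems. The second proof has no case analysis and works in every degree: a hyperbolic component is bounded exactly when its maps have degree two on all immediate root basins.
\end{abstract}
\maketitle

\section{Introduction}
The rational maps of degree $d\ge2$ form an open subset of the projective space $\mathbb P^{2d+1}$ of their coefficients. At a boundary point $f$, numerator and denominator have common zeros, the \emph{holes} of $f$. Cancelling them leaves a map $\hat f$ of lower degree, and maps tending to $f$ converge to $\hat f$ only away from the holes \cite{DeM}. This paper concerns the part of the dynamics of $\hat f$ that they nevertheless inherit, in the case of Newton maps.

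Let $\NM_d$ be the space of maps $z-P(z)/P'(z)$, where $P$ is a polynomial of degree $d$ with simple roots. The roots of $P$ are superattracting fixed points, called the \emph{roots} of the map. Let $f$ lie in the closure of $\NM_d$ in $\mathbb P^{2d+1}$, and suppose that $g:=\hat f$ has degree at least $2$. As in \cite{GN}, let $\UU$ be a finite forward invariant family of components of root basins of $g$ in which $g$ is postcritically finite, with inverse B\"ottcher coordinates $\psi_U:\D\to U$ satisfying
\[
g\circ\psi_U(\zeta)=\psi_{g(U)}(\zeta^{d_U}),\qquad U\in\UU .
\]
The \emph{center} of $U$ is $\psi_U(0)$. The \emph{internal ray} of rational angle $t$ is the arc $s\mapsto\psi_U(se^{2\pi it})$, together with its landing point at $s=1$. If $f_n\to f$ in the dynamically weak Carath\'eodory topology (Definition \ref{def}), each such ray has a counterpart for $f_n$. The main theorem of Gao and Nie is the following; their assumption that $\Gamma$ is connected will not be needed.

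\begin{theorem}\label{main}
Let $f_n\in\NM_d$ converge to $f$ in the dynamically weak Carath\'eodory topology in $\UU$. Let $\Gamma$ be a finite union of internal rays of rational angles in members of $\UU$, with eventually repelling periodic landing points. Assume that the corresponding rays of $f_n$ land for large $n$, and let $\Gamma_n$ be their union. Then $\Gamma_n\to\Gamma$ in the Hausdorff metric. If the orbits of the landing points also avoid the critical points of $g$, then $\Gamma_n$ is homeomorphic to $\Gamma$ for all large $n$.
\end{theorem}

Stability of rays is classical when there are no holes; see \cite{GM}. We keep the basic observation of \cite{GN}: a small circle around a repelling point is still mapped outside itself after perturbation, even if that point is a hole. We apply it at the first time that a perturbed ray reaches the circle. One short lemma then covers periodic and preperiodic rays, with or without holes. It replaces the normal family argument for B\"ottcher coordinates, the analysis of preimages of discs and the infinite chains of lifted arcs in \cite[Section 3]{GN}.

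Most of \cite{GN} is devoted to an application. A \emph{hyperbolic component} of the moduli space $\nm_d=\NM_d/\mathrm{Aut}(\C)$ is a component of the set of hyperbolic classes. It is \emph{bounded} if its closure is compact. It is of \emph{immediate escaping type} if its maps have degree at least $3$ on the immediate basin of some root.

\begin{theorem}\label{bdd}
For every $d\ge3$, a hyperbolic component of $\nm_d$ is unbounded if and only if it is of immediate escaping type.
\end{theorem}

For $d=3$ see \cite{RWY}. Nie and Pilgrim \cite{NP} proved the ``if'' part in all degrees, and we quote it, as \cite{GN} does. Following Epstein's work on quadratic maps \cite{Ep}, they also showed that quartic components with two attracting cycles other than the roots are bounded. Gao and Nie completed the case $d=4$. To our knowledge, the ``only if'' part is new for $d\ge5$.

The proof in \cite{GN} splits according to the degree of the limit map and six types of components. It follows critical orbits and attracting cycles through rescaling limits, and uses Newton puzzles, Roesch's cut angles \cite{Ro}, and an extension of cut angles to degree four. Of these tools we retain one known fact about a single Newton map: there are small loops around $\infty$ that lie in the root basins except at finitely many prepoles (Proposition \ref{loops}).

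Here is the idea. Suppose that $f_n$ degenerates inside a hyperbolic component, and take such a loop for the limit map. Under perturbation the loop may break at prepoles whose orbits meet critical points; cut angles serve in \cite{GN} to avoid these. We instead go around every prepole along an iterated preimage of another loop. Measured in the plane of one fixed map of the component, these detours are short. So the least possible size $c$ of a loop satisfies $c\le c/2+\mathrm{const}$, uniformly in $n$. A bounded number of further pullbacks gives a tiny loop with two fixed points on each side, which is absurd.

The normalization of the sequence and the use of shrinking lifts to reach a contradiction come from \cite[Section 4]{GN}. Rebuilding a curve from its own preimages, and contraction inequalities of the above form, are familiar from expanding Thurston maps and iterated monodromy groups \cite{BM,Nek}.

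Section \ref{pre} collects the background. Theorem \ref{main} is proved in Section \ref{sec:main}, and Theorem \ref{bdd} in Section \ref{sec:bdd}.

\section{Preliminaries}\label{pre}
Distances and diameters are spherical. For a Newton map $g$ we write $J_g$ for the Julia set, $\BB(g)$ for the union of the basins of the roots, and $\Omega(g)$ for the union of their immediate basins. A \emph{prepole} is a point of $\C$ that some iterate sends to $\infty$. The point $\infty$ is repelling, and it is the only fixed point in $J_g$. The set $J_g$ is connected \cite{Sh}.

\subsection{Degenerate Newton maps}\label{deg}
The Newton map with roots $r_{1,n},\dots,r_{d,n}$ is
\[
f_n(z)=z-\Big(\sum_{i=1}^d\frac1{z-r_{i,n}}\Big)^{-1}.
\]
So if $f_n\to f$ and $g=\hat f$ has degree at least $2$, then $g$ is the Newton map of the polynomial whose roots are the finite limits of the $r_{i,n}$. Moreover $f_n\to g$ locally uniformly outside the finite set $S$ consisting of $\infty$ and the multiple roots. Hence $f_n^m\to g^m$ uniformly near any $z$ such that $z,\dots,g^{m-1}(z)\notin S$. This excludes only finitely many $z$.

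A multiple root is attracting but not superattracting. Therefore orbits in members of $\UU$ avoid $S$, and an orbit in $J_g$ can meet $S$ only at $\infty$.

\begin{lemma}\label{fixed}
A rational internal ray that lands at $\infty$ is invariant under $g$.
\end{lemma}
\begin{proof}
The ray and its forward images form a finite family of rays landing at $\infty$. Add the ray of angle $0$ of an immediate basin in $\UU$; it is invariant, so it also lands at $\infty$. Near $\infty$ the map $g$ is an orientation preserving homeomorphism, so it permutes the family and preserves its cyclic order. It fixes one member, hence all.
\end{proof}

\subsection{Loops around infinity}
The next result is used only for Theorem \ref{bdd}.

\begin{proposition}[\cite{DLSS,DS,WYZ}]\label{loops}
Let $g\in\NM_k$ with $k\ge2$. Then $\infty$ has arbitrarily small Jordan neighborhoods whose boundary lies in $\BB(g)$ except for finitely many prepoles.
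\end{proposition}

For $k=2$ this is clear, since $g$ is conjugate to $z^2$. For $k\ge3$ it expresses the triviality of the fiber of $\infty$ in the Newton puzzle; see \cite[Section 3.1]{DLSS} and \cite[Lemma 4.5]{DS}. That is, the puzzle neighborhoods of $\infty$ shrink to $\infty$. They are bounded by finitely many arcs of equipotentials and of rays landing at prepoles, and one takes their outer boundaries. The puzzle is built for maps that are postcritically finite in $\BB(g)$, and the surgery of \cite[Proposition 2.8]{DLSS} reduces the statement to that case.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Perturbation of B\"ottcher coordinates}\label{bot}
\begin{definition}[\cite{GN}]\label{def}
Let $f_n\to f$ in $\mathbb P^{2d+1}$. The convergence holds in the \emph{dynamically weak Carath\'eodory topology} in $\UU$ if, for the center $u$ of each $U\in\UU$, there are points $u_n\to u$ that have the same preperiod, period and local degree under $f_n$ as $u$ has under $g$.
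\end{definition}

The definition in \cite{GN} also mentions convergence of the Fatou components containing the $u_n$, which we shall not use.

If $v=g(u)$, then $f_n(u_n)=v_n$. Indeed, let $l$ be the preperiod of $v$. Both points tend to $v$, and $f_n^l$ sends both to the root near $g^l(v)$. By induction on $l$, the local degree of $f_n^l$ at $v_n$ equals that of $g^l$ at $v$. By Hurwitz's theorem that root has no other preimage near $v$.

Hence there are conformal germs $\psi_{U,n}$ with $\psi_{U,n}(0)=u_n$ and
\begin{equation}\label{germ}
f_n\circ\psi_{U,n}(\zeta)=\psi_{g(U),n}(\zeta^{d_U}).
\end{equation}
They are given by B\"ottcher's formula when $g(U)=U$, and otherwise by extracting a $d_U$-th root. Both operations depend continuously on the map. With the branches chosen so that $\psi_{U,n}'(0)\to\psi_U'(0)$, we thus have $\psi_{U,n}\to\psi_U$ uniformly on some small disc $\{|\zeta|\le\rho\}$.

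The ray of $f_n$ corresponding to $\gamma(s)=\psi_U(se^{2\pi it})$ is $\gamma_n(s)=\psi_{U,n}(se^{2\pi it})$, where the germ is continued analytically along the radius. It \emph{lands} if it is defined for all $s<1$ and has a limit $\gamma_n(1)\in J_{f_n}$.

\subsection{Perturbation of internal rays}
\begin{lemma}\label{lift}
Let $G_n$ and $G$ be nonconstant rational maps, with $G_n\to G$ locally uniformly outside a finite set $Z$. Let $\gamma_n,\gamma,\beta_n,\beta:[0,1]\to\hC$ be paths such that, for some $a\ge1$,
\[
G_n(\gamma_n(s))=\beta_n(s^a),\qquad G(\gamma(s))=\beta(s^a).
\]
Assume that $\gamma_n\to\gamma$ uniformly near $0$, and that $\gamma((0,1))$ avoids $Z$ and the critical points of $G$. Then $\gamma_n\to\gamma$ uniformly on $[0,1]$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\beta_n=\gamma_n$, $\beta=\gamma$, $a>1$, and the fixed point $\gamma(1)$ of $G$ is repelling;
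\item[(ii)] $\beta_n\to\beta$ uniformly on $[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma>0$ be the supremum of those $s$ for which the convergence is uniform on $[0,s]$. Suppose $\sigma<1$. On a small interval $I$ around $\sigma$ we have $\beta_n(s^a)\to\beta(s^a)$ uniformly; in case (i) this is because $\sigma^a<\sigma$. The local inverses of $G_n$ near $\gamma(\sigma)$ converge to that of $G$. They lift $\beta_n(s^a)$, $s\in I$, to paths converging to $\gamma|_I$. For large $n$ these lifts agree with $\gamma_n$ at the left end of $I$, and hence on $I$. This contradicts the choice of $\sigma$. So $\sigma=1$.

Let $B$ be an arbitrarily small disc centered at $\gamma(1)$. Then $\partial B$ avoids $Z$, and $G(\partial B)$ avoids some closed disc $B'$ centered at $\beta(1)$. In case (i) we can and do take $B'=\overline B$. For large $n$ we have $G_n(\partial B)\cap B'=\emptyset$.

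Choose $c<1$ with $\gamma([c^a,1])\subset B$ and $\beta([c^a,1])\subset\operatorname{int}B'$. For large $n$ we have $\gamma_n([c^a,c])\subset B$. Suppose there is a first $s>c$ with $\gamma_n(s)\in\partial B$. Then $\beta_n(s^a)\notin B'$. In case (i) this contradicts $c^a\le s^a\le s$, and in case (ii) it contradicts $\beta_n\to\beta$. So $\gamma_n([c,1])\subset B$ for large $n$. Together with the convergence on $[0,c]$, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose $m\ge1$ so that $G=g^m$ maps every ray $\gamma$ of $\Gamma$ onto a $G$-invariant ray $\beta$. Thus $G(\gamma(s))=\beta(s^a)$ and $G(\beta(s))=\beta(s^b)$, with $a\ge1$ and $b\ge2$. Put $G_n=f_n^m$ and define $\beta_n$ by $G_n(\gamma_n(s))=\beta_n(s^a)$. By \eqref{germ} and analytic continuation, $\beta_n$ is the ray of $f_n$ corresponding to $\beta$, and $G_n(\beta_n(s))=\beta_n(s^b)$.

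By Sections \ref{deg} and \ref{bot}, Lemma \ref{lift} applies. Case (i) gives $\beta_n\to\beta$, and then case (ii) gives $\gamma_n\to\gamma$, uniformly on $[0,1]$. Hence $\Gamma_n\to\Gamma$.

Now assume that the orbits of the landing points avoid the critical points. We show that for large $n$ and any two rays $\gamma,\tilde\gamma$ of $\Gamma$,
\begin{equation}\label{iff}
\gamma(s)=\tilde\gamma(\tilde s)\iff\gamma_n(s)=\tilde\gamma_n(\tilde s).
\end{equation}
Then $\gamma(s)\mapsto\gamma_n(s)$ is a continuous bijection $\Gamma\to\Gamma_n$, hence a homeomorphism. Landing points lie in the Julia set and all other points of rays lie in root basins. So there are two cases.

\emph{Case $s,\tilde s<1$.} The implication $\Rightarrow$ is trivial, since distinct rays of $g$ can meet in the Fatou set only at a common center. Suppose $\gamma_n(s)=\tilde\gamma_n(\tilde s)$. For large $j$, the path $x\mapsto G_n^j(\gamma_n(x))=\beta_n(x^{ab^{j-1}})$, $0\le x\le s$, runs along a radius of a small B\"ottcher disc at a root, with nonzero speed for $x>0$. In particular $\gamma_n((0,s])$ contains no critical point of $G_n^j$. The same holds for $\tilde\gamma_n$, and the two radial segments coincide because they have the same end. By uniqueness of lifts, $\gamma_n([0,s])$ and $\tilde\gamma_n([0,\tilde s])$ coincide. So the rays have the same center and, unless $s=\tilde s=0$, the same angle. It follows that $\gamma(s)=\tilde\gamma(\tilde s)$.

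\emph{Case $s=\tilde s=1$.} The implication $\Leftarrow$ follows from the convergence. Suppose $\gamma(1)=\tilde\gamma(1)=x$, so that $\gamma_n(1)$ and $\tilde\gamma_n(1)$ tend to $x$.

If the orbit of $x$ avoids $\infty$, then $G_n\to G$ near $x$ and near $G(x)$. By Hurwitz's theorem $G_n$ has only one fixed point near $G(x)$, and that point has only one preimage near $x$. Both $\gamma_n(1)$ and $\tilde\gamma_n(1)$ are this preimage.

Otherwise, let $l\ge0$ be minimal with $g^l(x)=\infty$. By Lemma \ref{fixed} the rays $g^l(\gamma)$ and $g^l(\tilde\gamma)$ are invariant. By \eqref{germ}, so are $f_n^l(\gamma_n)$ and $f_n^l(\tilde\gamma_n)$ under $f_n$, and therefore both land at $\infty$. Near $x$ we have $f_n^l\to g^l$, and $x$ is not critical for $g^l$. So $f_n^l$ is injective on a fixed neighborhood of $x$, and again $\gamma_n(1)=\tilde\gamma_n(1)$. This proves \eqref{iff}. \qed

\section{The boundedness of hyperbolic components}\label{sec:bdd}

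\subsection{Known results}\label{known}
Components of immediate escaping type are unbounded in every degree \cite[Theorem 1.4]{NP}. Let $\HH\subset\nm_d$ be any other hyperbolic component. Its preimage $\widetilde\HH\subset\NM_d$ is connected, because $\mathrm{Aut}(\C)$ is. Fix a reference map $F\in\widetilde\HH$. We use three classical facts.
\begin{enumerate}
\item[(H1)] Each $f\in\widetilde\HH$ is conjugate to $F$, on neighborhoods of the Julia sets, by an orientation preserving homeomorphism of $\hC$ \cite{MSS,McM}.
\item[(H2)] There are $\varepsilon,M_0>0$ and $\lambda\in(0,1)$ such that, for each disc $B$ of radius $\varepsilon$ centered on $J_F$, the components of $F^{-j}(B)$ have diameter at most $M_0\lambda^j$ \cite[\S19]{Mil}.
\item[(H3)] The Fatou components of $F$ have locally connected boundaries, and only finitely many have diameter at least $\varepsilon$ \cite[\S19]{Mil}.
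\end{enumerate}
By (H1), every $f\in\widetilde\HH$ has degree $2$ on each immediate root basin. The B\"ottcher coordinate conjugates $f$ on that whole basin to $\zeta\mapsto\zeta^2$ on $\D$.

\subsection{Key lemmas}
We measure sets in the plane of $f$ by moving them to the plane of $F$. Given $f\in\widetilde\HH$ and a homeomorphism $h$ of $\hC$, define the \emph{weight} of a set $Y\subset\hC$ by
\[
w(Y)=\sup\{\lambda^{-j}\diam h(X):\ j\ge0,\ X\text{ connected},\ f^j(X)\subset Y\}\in[0,\infty].
\]
Directly from the definition,
\begin{equation}\label{contract}
f^m(Y')\subset Y\quad\Longrightarrow\quad w(Y')\le\lambda^m w(Y).
\end{equation}

\begin{lemma}\label{weight}
There is $M>0$ such that, for every $f\in\widetilde\HH$, one can choose $h$ with the following properties.
\begin{enumerate}
\item[(a)] $h(\infty)=\infty$, and $h$ maps each immediate root basin of $f$ onto one of $F$ by the identity in B\"ottcher coordinates.
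\item[(b)] $w(\BB(f)\setminus\Omega(f))\le M$.
\item[(c)] Every point not on an attracting cycle of $f$ has a neighborhood of finite weight.
\end{enumerate}
\end{lemma}

No uniformity in $f$ is claimed in (c).

\begin{proof}
Let $h_0$ be given by (H1). It fixes $\infty$ and matches the Fatou components of $f$ and $F$ equivariantly. Define $h$ by (a) on each immediate root basin, keeping the same image, and put $h=h_0$ elsewhere. We claim that $\chi=h\circ h_0^{-1}$ satisfies
\begin{equation}\label{move}
\dist(\chi(z),z)\le A\dist(z,J_F)
\end{equation}
for a constant $A$ depending on $f$. The argument is standard (compare \cite{DH}). On an immediate root basin, $\chi$ commutes with $F$ near the boundary. Write the B\"ottcher coordinate as $e^{2\pi i\xi}$. For small $\operatorname{Im}\xi>0$, a suitable lift of $\chi$ commutes with $\xi\mapsto\xi+1$ and $\xi\mapsto\xi/2$. These are hyperbolic isometries, so near the boundary $\chi$ moves points by a bounded hyperbolic distance. Koebe's theorem gives \eqref{move}. In particular $h$ is a homeomorphism.

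(b) By (H3) there is $j_0$ such that every Fatou component of $F$ of preperiod at least $j_0$ lies in a disc as in (H2). So there is $M$, depending only on $F$, such that components of preperiod at least $j$ have diameter at most $M\lambda^j$. If $X$ is connected and $f^j(X)\subset\BB(f)\setminus\Omega(f)$, then $h(X)$ lies in such a component.

(c) Let $Y$ be a closed disc around the point that avoids the attracting cycles. The sets $f^{-j}(Y)$ accumulate only on $J_f$. So for all $j$ from some $j_1$ on, they lie where $h_0$ is a conjugacy, and their $h_0$-images lie within $\varepsilon/2$ of $J_F$. Shrink $Y$ so that $h_0$ maps each component of $f^{-j_1}(Y)$ into a disc as in (H2). If $X$ is connected, $j\ge j_1$ and $f^j(X)\subset Y$, then $F^{j-j_1}(h_0(X))$ lies in such a disc. Hence $h_0(X)$ lies in a set of diameter at most $M_0\lambda^{j-j_1}$ that meets $J_F$. By \eqref{move}, $\diam h(X)\le(1+2A)M_0\lambda^{j-j_1}$.
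\end{proof}

From now on suppose that $\HH$ is unbounded. Take $f_n\in\widetilde\HH$ whose classes leave every compact set, normalized so that $0$ and $1$ are a closest pair of roots. After passing to a subsequence, all roots converge in $\hC$. The finite limits are distinct, and their number $k$ satisfies $2\le k<d$. By Section \ref{deg}, $f_n$ converges locally uniformly on $\C$ to a map $g\in\NM_k$. For $i\le k$, let $\psi_{i,n}:\D\to\Omega_{i,n}$ be the inverse B\"ottcher coordinates of the immediate basins of the roots that stay finite.

\begin{lemma}\label{persist}
\begin{enumerate}
\item[(a)] A compact subset of $\Omega(g)$ lies in $\bigcup_{i\le k}\Omega_{i,n}$ for large $n$. A compact subset of $\BB(g)\setminus\Omega(g)$ lies in $\BB(f_n)\setminus\Omega(f_n)$ for large $n$.
\item[(b)] There are $\rho>0$ and a compact set $\Sigma\subset\C$ such that $\psi_{i,n}$ maps $(-1,0]\cup\{|\zeta|\le\rho\}$ into $\Sigma$ for all $i\le k$ and all large $n$.
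\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $V$ be a component of $\BB(g)$ and let $X\subset V$ be compact. Enlarge $X$ so that it is connected and contains a neighborhood of a point $v$ that some $g^l$ maps to a root. If $V$ is an immediate basin, take $v$ to be that root. A fixed iterate of $g$ carries $X$ into a small attracting disc around the root. So for large $n$ the set $X$ lies in one component $V_n$ of $\BB(f_n)$.

If $v$ is a root, then $V_n$ is one of the $\Omega_{i,n}$. Otherwise, by Hurwitz's theorem, $V_n$ contains an iterated preimage of a root that is not itself a root. An immediate basin of degree $2$ contains no such point.

(b) The map $g$ has degree $2$ on its immediate root basins, since by (a) a third preimage of the root, counted with multiplicity, would persist. So Section \ref{sec:main} applies to these basins, and the $\psi_{i,n}$ converge near $0$. The rays of angle $1/2$ of $g$ land at preimages of $\infty$, which are finite by Lemma \ref{fixed}. By the first assertion of Theorem \ref{main}, the rays of angle $1/2$ of $f_n$ converge to them.
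\end{proof}

Fix a disc $N=\{|z|>R\}\cup\{\infty\}$, with $R>1$, on which $g$ has an inverse branch $\tau:N\to N$ whose iterates converge uniformly to $\infty$. For each $f_n$ we take weights with respect to a homeomorphism $h_n$ from Lemma \ref{weight}. The next lemma is the heart of the proof.

\begin{lemma}\label{key}
There are an annulus $E=\{R_1\le|z|\le R_2\}\subset N$ and an integer $L$ with the following property. For every large $n$, some compact set $K_n\subset E$ separates $0$ from $\infty$ and is covered by connected subsets of $E$ of two kinds:
\begin{enumerate}
\item finitely many sets of total weight at most $2LM$;
\item at most $L$ sets, each lying in $\BB(f_n)\setminus\Omega(f_n)$ or in $\Omega_{i,n}\setminus\Sigma$ for some $i\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: choices for $g$.} Let $C\subset N$ be a Jordan curve around $\infty$ given by Proposition \ref{loops}, with prepoles $q_1,\dots,q_p$. Let $m_a$ be minimal with $g^{m_a}(q_a)=\infty$, and let $\delta_a$ be the local degree of $g^{m_a}$ at $q_a$. Choose a disc $Q_a\ni q_a$ such that $\overline Q_a\subset N\setminus\{\infty\}$ and $q_a$ is the only pole of $g^{m_a}$ in $\overline Q_a$. Then choose a Jordan neighborhood $D\subset N$ of $\infty$ as in Proposition \ref{loops}, so small that $\overline D$ avoids $\Sigma$, the roots of $g$ and all the sets $g^{m_a}(\partial Q_a)$.

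Replace $C,q_a,Q_a,m_a$ by $\tau^s(C),\tau^s(q_a),\tau^s(Q_a),m_a+s$. This changes neither $\delta_a$ nor $g^{m_a}(\partial Q_a)$, so all the above properties persist with the same $D$. For large $s$ we obtain
\begin{equation}\label{half}
\sum_a\delta_a\lambda^{m_a}\le\frac12,
\end{equation}
and $C\cup\bigcup_a\overline Q_a$ lies in an annulus $E=\{R_1\le|z|\le R_2\}$ with $\{|z|\ge R_1\}\subset D$.

Around each $q_a$, remove from $C$ a small open arc that lies in $Q_a$ and on which $|g^{m_a}|>2R_2$. What remains is a union $C_0$ of $p$ closed arcs in $\BB(g)$.

The set $\Omega(g)\cap D$ has finitely many components. Indeed, $D$ contains no root of $g$, so each component borders one of the finitely many arcs of $\partial D\cap\Omega(g)$, and each arc is bordered by only one. Choose points $z_1,\dots,z_e$, one in each component, and put $L=p+e\sum_a\delta_a$.

\emph{Step 2: passage to $f_n$.} Near $\overline Q_a$ we have $f_n^{m_a}\to g^{m_a}$. So for large $n$ we have $|f_n^{m_a}|>R_2$ on the arc removed at $q_a$, and $f_n^{m_a}(\partial Q_a)$ avoids $\overline D$. The map
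\[
f_n^{m_a}:Q_a\cap f_n^{-m_a}(D)\to D
\]
is then proper, and counting poles shows that its degree is $\delta_a$. For a path connected set $Y\subset D$, call the path components of $Q_a\cap f_n^{-m_a}(Y)$ the \emph{lifts of $Y$ to $Q_a$}. There are at most $\delta_a$ of them, and each maps onto $Y$.

Let $W_l$ be the component of $\Omega(f_n)\cap D$ containing $z_l$, and put $W=\bigcup_l W_l$. By Lemma \ref{persist}(a), each $W_l$ exists and lies in $\Omega_{i,n}\setminus\Sigma$ for some $i\le k$. Call the arcs of $C_0$ and the lifts of the $W_l$ to the $Q_a$ the \emph{basic sets}. They are at most $L$ path connected subsets of $E$. We claim that for large $n$
\begin{equation}\label{basic}
\text{each basic set lies in }W\text{ or in }\BB(f_n)\setminus\Omega(f_n).
\end{equation}
By Lemma \ref{persist}(a), this alternative holds for any fixed continuum in $\BB(g)\cap D$: if the continuum lies in $\Omega(g)$, first join it to some $z_l$ inside $\Omega(g)\cap D$. So it holds for the arcs of $C_0$, and for small closed discs around the finitely many solutions of $g^{m_a}(z)=z_l$ in $Q_a$. A lift of $W_l$ contains a solution of $f_n^{m_a}(z)=z_l$, so for large $n$ it meets one of these discs. Being a connected subset of $\BB(f_n)\cap D$, it satisfies the same alternative as that disc. This proves \eqref{basic}.

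\emph{Step 3: contraction.} Fix a large $n$. A \emph{barrier} is a compact set $K\subset E$ that separates $0$ from $\infty$. Its \emph{cost} is the infimum of the total weights of finite families of path connected subsets of $D$ that cover $K\setminus W$. Let $c$ be the infimum of the costs of all barriers. A circle $\{|z|=r\}\subset E$ that misses the attracting cycles has finite cost by Lemma \ref{weight}(c). So $c<\infty$.

If $K$ is a barrier, then so is
\[
K'=C_0\cup\bigcup_a\big(Q_a\cap f_n^{-m_a}(K)\big).
\]
It is compact because $f_n^{m_a}(\partial Q_a)$ avoids $K$. A path from $0$ to $\infty$ meets $C$, so if it misses $C_0$, it meets the arc removed at some $q_a$. It then has a subpath in $\overline Q_a$ from that arc to $\partial Q_a$. The image of this subpath under $f_n^{m_a}$ runs from $\{|z|>R_2\}$ to $\{|z|<R_1\}$, and so meets $K$. Thus the path meets $K'$.

Given a cover of $K\setminus W$ of total weight $t$, the set $K'$ is covered by the basic sets and the lifts of the members of the cover. By \eqref{contract} and \eqref{half}, these lifts have total weight at most $t/2$. By \eqref{basic} and Lemma \ref{weight}(b), each basic set not contained in $W$ has weight at most $M$. Therefore
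\[
c\le c/2+LM,\qquad\text{that is,}\qquad c\le2LM.
\]
Choose $K$ with a cover of total weight $t\le4LM$ and put $K_n=K'$. The lifts of this cover are the sets of the first kind, and the basic sets are those of the second.
\end{proof}

\subsection{Proof of Theorem \ref{bdd}}
We derive a contradiction from Lemma \ref{key}. Let $2\eta$ be the least distance between two fixed points of $F$. Let $\varepsilon_j$ be the supremum of the diameters of the subsets of immediate root basins of $F$ given in B\"ottcher coordinates by
\begin{equation}\label{box}
\rho^{2^{-j}}<|\zeta|<1,\qquad \theta<\arg\zeta<\theta+2\pi2^{-j}\qquad(\theta\in\mathbb R).
\end{equation}
By (H3) the inverse B\"ottcher coordinates of $F$ are uniformly continuous, so $\varepsilon_j$ decreases to $0$. Fix $T\ge1$ with
\begin{equation}\label{small}
2LM\lambda^T+L\max(M\lambda^T,\varepsilon_T)<\eta.
\end{equation}

On compact subsets of $N\setminus\{\infty\}$, the maps $f_n$ have inverse branches $\tau_n\to\tau$. Let $r_n$ be a root of $f_n$ that tends to $\infty$. Fix $n$ so large that Lemma \ref{key} applies and that, for all $j\le(L+1)T$, the map $\tau_n^j$ embeds $E$ as an annulus separating $\{0,1\}$ from $\{r_n,\infty\}$.

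A compact set that separates two points of the sphere has a component that separates them. Let $K$ be a component of $K_n$ separating $0$ from $\infty$. For $j\le(L+1)T$, the continuum $h_n(\tau_n^j(K))$ separates two fixed points of $F$ from two others. A closed disc of radius less than $\eta$ contains at most one of these four points, and its complement is connected. Hence
\begin{equation}\label{large}
\diam h_n(\tau_n^j(K))\ge\eta .
\end{equation}

For a set $X$ in the cover of Lemma \ref{key}, write $X_j=\tau_n^j(X)$. If $X_j\subset\Omega(f_n)$, then $X_i\subset\Omega(f_n)$ for all $i\le j$. So for each $X$ there is at most one $j\in\{T,2T,\dots,(L+1)T\}$ such that $X_{j-T}$ lies in $\Omega(f_n)$ and $X_j$ does not. Choose $j$ in this list for which this happens to none of the at most $L$ sets of the second kind. We estimate the sets $h_n(X_j)$.
\begin{itemize}
\item For the sets of the first kind, the definition of weight gives $\sum\diam h_n(X_j)\le2LM\lambda^j$.
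\item Suppose $X$ is of the second kind and $X_j\not\subset\Omega(f_n)$. By the choice of $j$, the set $f_n^T(X_j)=X_{j-T}$ lies in $\BB(f_n)\setminus\Omega(f_n)$. So $\diam h_n(X_j)\le M\lambda^T$ by Lemma \ref{weight}(b).
\item Suppose $X$ is of the second kind and $X_j\subset\Omega(f_n)$. Then $X=f_n^j(X_j)$ lies in $\Omega_{i,n}\setminus\Sigma$ for some $i\le k$. By Lemma \ref{persist}(b), the connected set $\psi_{i,n}^{-1}(X_j)$ lies in a region \eqref{box}. So $\diam h_n(X_j)\le\varepsilon_j$ by Lemma \ref{weight}(a).
\end{itemize}
These finitely many sets cover the continuum $h_n(\tau_n^j(K))$, so its diameter is at most the sum of theirs. Since $j\ge T$, this sum is less than $\eta$ by \eqref{small}. This contradicts \eqref{large}. Therefore $\HH$ is bounded. \qed

\end{document}
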